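# Large-data global existence and the inviscid limit for a causal, Lorentz-invariant viscous fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic Euler equations with the causal viscosity $\varepsilon\Box U$ of Chaddha and Reintjes, in one space dimension, for $p=\kappa\mu$ with $0<\kappa<1$. We prove that smooth data of arbitrary size, subject to a one-sided positivity condition, have global smooth solutions obeying an exact second law. As $\varepsilon\to0$, these solutions converge strongly along subsequences, for all time, to entropy solutions of the relativistic Euler equations. The limiting data may be discontinuous and unbounded, and may contain vacuum. The proof rests on an exact reformulation of the viscous equations as a kinetic model with three velocities.

## 1. Introduction

Let $\mu$ be the energy density, $U=(\cosh\theta,\sinh\theta)$ the velocity, and $T^{\alpha\beta}=(\mu+p)U^\alpha U^\beta+p\,\eta^{\alpha\beta}$, with $\eta=\operatorname{diag}(-1,1)$. Chaddha and Reintjes [2] proposed the Lorentz-invariant, causal model

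$$
\partial_\alpha T^{\alpha\beta}=\varepsilon\,\Box U^\beta,\qquad \Box=-\partial_t^2+\partial_x^2, \tag{1}
$$

in order to obtain relativistic shock waves as zero-viscosity limits. The two basic questions are whether large solutions exist globally, and whether they converge to entropy solutions of $\partial_\alpha T^{\alpha\beta}=0$.

### Previous results

- For (1), the paper [2] proves local well-posedness, causality, and the existence of shock profiles. It proves global existence for small perturbations of a constant state, with a threshold depending on $\varepsilon$. It establishes the second law for travelling waves.
- LeFloch and Pascual-de-Zulueta [13] replace $\varepsilon$ by $\varepsilon\sqrt{t^2-x^2}$, which reduces the Riemann problem to ordinary differential equations. They prove convergence of the self-similar profiles for large Riemann data and a wide class of pressure laws.
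- For other causal models, global existence is known near equilibrium [10, 18], and smooth solutions of the Israel–Stewart equations can break down [9]. Le Floch and LeFloch [12] obtain viscosity-independent a priori estimates for a class of relaxation models and leave the inviscid limit open.
- Large entropy solutions of the relativistic Euler equations have been constructed by the Glimm scheme [17], the Lax–Friedrichs scheme [14], and parabolic viscosity [6]. None of these approximations is Lorentz invariant.
- In the Newtonian setting, the large-data inviscid limit for the isentropic Navier–Stokes equations is due to Chen and Perepelitsa [5].

To my knowledge, neither question had been answered for general large Cauchy data in any causal, Lorentz-invariant theory of viscous fluids. For (1) there is no parabolic smoothing, and the usual entropy production is proportional to $\varepsilon(\theta_x^2-\theta_t^2)$, which has no sign.

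### New results

We answer both questions for

$$p=\kappa\mu,\qquad 0<\kappa<1,$$

which includes the radiation fluid $\kappa=1/3$. Set

$$
\gamma=1+\kappa,\qquad \omega=\frac{1-\kappa}{2\kappa},\qquad m_*=\frac{1+3\kappa}{1-\kappa^2},\qquad \nu_*=\frac{2\gamma}{1-\kappa},\qquad \ell=\nu_*+1 .
$$

Then $m_*>1$, $\nu_*>2$, and $\ell-2m_*=(1-\kappa)/\gamma>0$. For $\kappa=1/3$ we have $m_*=9/4$ and $\ell=5$. We identify vectors with derivations and define

$$
\partial_\pm=\partial_t\pm\partial_x,\qquad L_\pm=e^{\pm\theta}\partial_\pm,\qquad f_\pm=p\pm\varepsilon L_\mp\theta .
$$

In particular $U=\frac12(L_++L_-)$. Cauchy data $(\mu,\theta,\theta_t)|_{t=0}$ are called **admissible** if they are $C^\infty$ and $p,f_+,f_->0$. Explicitly,

$$\mu>0,\qquad \varepsilon e^{\pm\theta}(\theta_x\pm\theta_t)<p\qquad\text{at }t=0.$$

This restricts neither the amplitude, nor the strength of compression, nor the growth at infinity. Any fixed smooth data with $\inf\mu>0$ and bounded $\theta,\theta_x,\theta_t$ are admissible for all small $\varepsilon$. Some such condition is necessary; see the remark in Section 4.

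**Theorem A (global existence and second law).** *For every $\varepsilon>0$ and all admissible data, (1) has a unique smooth solution on $[0,\infty)\times\mathbb R$. It satisfies $p,f_\pm>0$ and*

$$
\operatorname{div}\big(\omega\,p^{1/\gamma}U+3f_+^{1/\gamma}L_++3f_-^{1/\gamma}L_-\big)\ge0,
$$

*with equality only where $d\theta=0$.*

Below, "loc" refers to compact subsets of $[0,\infty)\times\mathbb R$. The Euler entropy currents $J_s$ and the number $s_0=s_0(\kappa)>0$ are defined in Section 3. The current $J_0=p^{1/\gamma}U$ is the physical one.

**Theorem B (inviscid limit).** *Let $\varepsilon\to0$ along a sequence, and let $(\mu^\varepsilon,\theta^\varepsilon)$ solve (1) with admissible data such that, for every $R$,*

$$
\sup_\varepsilon\int_{-R}^R\mathcal E^\varepsilon(0,x)\,dx<\infty,\qquad
\mathcal E:=1+\sum_\pm\Big[(p^{m_*}+f_\pm^{m_*})e^{\pm\ell\theta}+f_\pm\Big]. \tag{2}
$$

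*(i) There are measurable $\mu\ge0$ and $\theta$, with $\mu^{m_*}e^{\ell|\theta|}\in L^\infty_{\rm loc}([0,\infty);L^1_{\rm loc}(\mathbb R))$, such that along a subsequence*

$$T^{\alpha\beta}(\mu^\varepsilon,\theta^\varepsilon)\to T^{\alpha\beta}(\mu,\theta)\quad\text{a.e. and in }L^q_{\rm loc},\quad 1\le q<m_* .$$

*In the sense of distributions on $t>0$, the limit satisfies $\partial_\alpha T^{\alpha\beta}=0$ and $\operatorname{div}J_s\ge0$ for $|s|\le s_0$.*

*(ii) Suppose also that at $t=0$*

$$
p^\varepsilon,\ f_\pm^\varepsilon\to\kappa\mu_0\ \text{ a.e.},\qquad \theta^\varepsilon\to\theta_0\ \text{ a.e. on }\{\mu_0>0\}. \tag{3}
$$

*Then the limit takes the data $(\mu_0,\theta_0)$: for $0\le\varphi\in C_c^\infty([0,\infty)\times\mathbb R)$,*

$$
\iint T^{\alpha\beta}\partial_\alpha\varphi+\int T^{0\beta}(\mu_0,\theta_0)\varphi(0,\cdot)=0,\qquad
\iint J_s^\alpha\partial_\alpha\varphi+\int J_s^0(\mu_0,\theta_0)\varphi(0,\cdot)\le0 .
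$$

*(iii) Admissible data satisfying (2) and (3) exist for all measurable $\mu_0\ge0$ and $\theta_0$ with $\mu_0^{m_*}e^{\ell|\theta_0|}\in L^1_{\rm loc}(\mathbb R)$.*

All hypotheses concern the initial data only. The class in (iii) contains all data with $\mu_0^{\sqrt\kappa/\gamma}e^{|\theta_0|}\in L^\infty$, which is the bound on the Riemann invariants assumed in [14]. Indeed, $m_*-\sqrt\kappa\,\ell/\gamma=(1-\sqrt\kappa)^3/(1-\kappa^2)>0$.

**Corollary C (decay of large periodic solutions).** *Fix $\varepsilon>0$ and admissible data of period $1$. There is a constant state with positive density whose stress tensor $\bar T$ satisfies*

$$\lim_{t\to\infty}\frac1t\int_0^t\!\!\int_0^1|T^{\alpha\beta}-\bar T^{\alpha\beta}|\,dx\,dt'=0 .$$

The proofs use the linearity of the pressure law. As in [5], uniqueness of the limit in Theorem B is not asserted, even for Riemann data.

### Method

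There are three main steps.

1. Equation (1) is equivalent to a kinetic system for $(p,f_+,f_-)$ that preserves positivity. A Newtonian analogue of this positivity is the maximum principle for the active potential in [7].
2. In the spirit of [4], we extend Euler entropies to the kinetic system. This gives a continuum of $H$-theorems and two exceptional entropies that grow faster than the energy. The latter prevent both blow-up and concentration of energy on light rays.
3. We reduce Young measures of unbounded support by a reverse Cauchy–Schwarz inequality. Analytic continuation in the entropy parameter is an idea of Huang and Wang [11], and the use of entropies with a large parameter goes back to Lax and DiPerna [8].

## 2. The kinetic form

For vector fields, write $\operatorname{div}X=\partial_tX^0+\partial_xX^1$ and $X\wedge Y=X^0Y^1-X^1Y^0$. Let $N=\frac12(L_+-L_-)$, so that $U\wedge N=1$ and $U\wedge L_\pm=\pm1$. Put $g_\pm=f_\pm-p$. Then

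$$
\varepsilon L_+\theta=-g_-,\qquad \varepsilon L_-\theta=g_+,\qquad \varepsilon\operatorname{div}L_\pm=-g_\mp . \tag{4}
$$

The reflection $(x,\theta)\mapsto(-x,-\theta)$ preserves (1) and exchanges the signs $+$ and $-$.

**Lemma 1.** *Smooth solutions of (1) satisfy*

$$
\begin{aligned}
\varepsilon\,Up&=\tfrac\gamma2\,p(g_++g_-)+\kappa g_+g_-=\kappa f_+f_-+\tfrac{1-\kappa}2\,p(f_++f_-)-p^2,\\
\varepsilon L_\pm f_\pm&=\gamma\big[f_\pm g_\mp+\omega p(f_\mp-f_\pm)\big].
\end{aligned} \tag{5}
$$

*The following currents are divergence-free:*

$$
E_\pm=e^{\pm\theta}(2\omega pU+f_\pm L_\pm),\qquad F_\pm=e^{\pm\theta}\big((1+\omega)f_\pm L_\pm+\omega f_\mp L_\mp\big).
$$

*Conversely, let $(p,f_+,f_-,\theta)$ be a smooth solution of (5) and $\varepsilon L_+\theta=-g_-$, with $\varepsilon L_-\theta=g_+$ at $t=0$. Then (4) and (1) hold.*

*Proof.* Since $T=\mu U\otimes U+pN\otimes N$, the currents $T_\pm^\alpha=T^{\alpha0}\pm T^{\alpha1}$ are

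$$T_\pm=e^{\pm\theta}p\,(2\omega U+L_\pm).$$

Equation (1) reads $\operatorname{div}T_\pm+\varepsilon\partial_+\partial_-e^{\pm\theta}=0$. As $\varepsilon\partial_\mp e^{\pm\theta}=e^{\pm2\theta}g_\pm$, this is $\operatorname{div}E_\pm=0$. Expanding with (4) gives

$$
2\omega\,\varepsilon Up+\varepsilon L_\pm f_\pm=2(\omega p+f_\pm)g_\mp . \tag{6}
$$

Next, the relation $\varepsilon L_+\theta=-g_-$ alone implies

$$
\partial_+\big(e^{2\theta}g_+-\varepsilon\partial_-e^\theta\big)=\operatorname{div}\big(e^\theta(g_+L_++g_-L_-)\big)=e^\theta\Big(L_+g_++L_-g_--\frac2\varepsilon g_+g_-\Big). \tag{7}
$$

The left side vanishes by the second relation in (4). Hence

$$
\varepsilon(L_+f_++L_-f_--2Up)=2g_+g_- . \tag{8}
$$

The three linear equations (6), (8) for $Up$ and $L_\pm f_\pm$ have the unique solution (5); here one uses $1+2\omega=1/\kappa$ and $2\kappa(1+\omega)=\gamma$. Moreover, $F_\pm=E_\pm+\omega e^{\pm\theta}(g_+L_++g_-L_-)$ is divergence-free by (7) and its reflection.

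Conversely, (5) implies (6) and (8). By (7), the constraint $\varepsilon L_-\theta=g_+$ propagates along $\partial_+$. Then (6) is equivalent to (1). ∎

Physically, $E_\pm$ are the null components of the stress tensor $(\mu-p)U\otimes U+\frac12\sum_\pm f_\pm L_\pm\otimes L_\pm$, which describes dust and two beams of radiation.

## 3. Entropies

Let $k=\sqrt\kappa$. For $s\in\mathbb C\setminus\{\pm k\}$, define

$$
m=m(s)=\frac{\kappa(1-s^2)}{\gamma(\kappa-s^2)},\qquad \nu=\nu(s)=\frac{(1-\kappa)s}{\kappa-s^2},\qquad J_s=p^{m}e^{\nu\theta}(U+sN).
$$

These exponents satisfy

$$
\gamma m-1=s\nu,\qquad 2\gamma m\omega s=\nu(1-s^2). \tag{9}
$$

The relations (9) express that $J_s$ is conserved by smooth Euler flows. For example, $J_0=p^{1/\gamma}U$ and $J_{\pm\kappa}=\kappa T_\pm$.

For real $s$, consider the extensions

$$
\mathcal J=e^{\nu\theta}\big(c_0p^mU+c_+f_+^mL_++c_-f_-^mL_-\big),\qquad c_0+c_++c_-=1,\quad c_+-c_-=s .
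$$

They equal $J_s$ when $f_\pm=p$. In the rest of this section we consider a smooth solution with $p,f_\pm>0$, and put

$$
u=\frac{f_+}p,\quad v=\frac{f_-}p,\qquad y=u-1,\quad z=v-1,\qquad \hat y=1-u^{m-1},\quad \hat z=1-v^{m-1}.
$$

Let $d_\pm=\gamma m-1\pm\nu=\nu(s\pm1)$ and $W=\varepsilon^{-1}p^{m+1}e^{\nu\theta}$. From (4) and (5),

$$
\begin{aligned}
\operatorname{div}(e^{\nu\theta}p^mU)&=W\big[\tfrac12(d_+y+d_-z)+\kappa m\,yz\big],\\
\operatorname{div}(e^{\nu\theta}f_+^mL_+)&=W\big[d_-u^mz-\gamma m\omega\,u^{m-1}(y-z)\big],\\
\operatorname{div}(e^{\nu\theta}f_-^mL_-)&=W\big[d_+v^my+\gamma m\omega\,v^{m-1}(y-z)\big].
\end{aligned} \tag{10}
$$

In $W^{-1}\operatorname{div}\mathcal J$, the terms linear in $y$ and $z$ have the coefficients $\frac{1-s}2d_+-\gamma m\omega s$ and $\frac{1+s}2d_-+\gamma m\omega s$. Both vanish by (9). Subtracting them gives the exact identity $\operatorname{div}\mathcal J=WD$, where

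$$
D=c_0\kappa m\,yz+c_+d_-(u^m-1)z+c_-d_+(v^m-1)y+\gamma m\omega(y-z)(c_+\hat y-c_-\hat z). \tag{11}
$$

**Lemma 2 (two superlinear entropies).** *Let*

$$\mathcal H_\pm=e^{\pm\nu_*\theta}\big(\omega p^{m_*}U+f_\pm^{m_*}L_\pm\big),\qquad H(u)=u^{m_*}-1-m_*(u-1)\ge0 .$$

*Then*

$$
\varepsilon\operatorname{div}\mathcal H_\pm\le-\omega\,p^{m_*+1}e^{\pm\nu_*\theta}H(f_\pm/p)\le0 .
$$

*Proof.* Take $s=2\kappa/\gamma=1/(1+\omega)$ and $(c_0,c_+,c_-)=s(\omega,1,0)$. Substitution gives

$$m=m_*,\qquad \nu=\nu_*,\qquad d_-=-2,\qquad \gamma m\omega=\omega+2 .$$

Thus $\mathcal J=s\mathcal H_+$. Since $c_-=0$, the expression (11) is affine in $v$:

$$
D/s=-\omega H(u)+vB(u),\qquad B(u)=\kappa\omega m(u-1)-2(u^m-1)+(\omega+2)(u^{m-1}-1).
$$

From $\gamma m\omega=\omega+2$ we get $(\omega+2)(m-1)=m(2-\kappa\omega)$. Therefore

$$
B'(u)=mu^{m-1}\big[\kappa\omega\,u^{1-m}+(2-\kappa\omega)u^{-1}-2\big].
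$$

Since $m>1$ and $0<\kappa\omega<\frac12$, the bracket is decreasing in $u$. It vanishes at $u=1$, so $B\le B(1)=0$. This proves the claim for $\mathcal H_+$, and reflection gives it for $\mathcal H_-$. ∎

Let $\mathcal J_s$ denote the extension with

$$c_0=\frac{\omega}{\omega+6},\qquad c_\pm=\frac3{\omega+6}\pm\frac s2 .$$

For small $|s|$ we have $0<m<1$, and hence $G:=(y-z)(\hat y-\hat z)\ge0$.

**Lemma 3 ($H$-theorems).** *There are $s_0,C>0$, depending only on $\kappa$, such that for real $|s|\le s_0$,*

$$
\operatorname{div}\mathcal J_s\ge C^{-1}W\,(|yz|+G)\ge0 .
$$

*Moreover, $|\operatorname{div}J_0|\le C\operatorname{div}\mathcal J_0$.*

*Proof.* We first show that, for all $u,v>0$,

$$
yz\ge|yz|-\frac{2G}{1-m},\qquad (|\hat y|+|\hat z|)\,|y-z|\le G+2|yz| . \tag{12}
$$

For the first inequality it suffices, by symmetry, to consider $y<0<z$. Convexity of $u^{m-1}$ gives $|\hat y|\ge(1-m)|y|$. Hence $G\ge z|\hat y|\ge(1-m)|yz|$.

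In the second inequality, the left side equals $G$ if $yz\le0$. If $yz>0$, assume $|y|\le|z|$. The left side is then $G+2|\hat y||y-z|$. We have $|\hat y|\le|1-1/u|=|y|/u$. We also have $|y-z|\le u|z|$, both when $1\le u\le v$ and when $v\le u\le1$. This proves (12).

Now use $|u^m-1|\le|y|$, $|v^m-1|\le|z|$ and $d_\pm=O(s)$ in (11). Together with (12), this gives

$$
D\ge c_0\kappa m|yz|+c_0\Big(3\gamma m-\frac{2\kappa m}{1-m}\Big)G-C|s|\,(|yz|+G).
$$

At $s=0$ we have $m=1/\gamma$, and the large parenthesis equals $1$. The first claim follows for small $s_0$. The second follows because, at $s=0$, (10) gives $\operatorname{div}J_0=\kappa m\,Wyz$. ∎

### Exponents

We shall repeatedly use that $\rho^ae^{b\theta}$ is a convex function of $(a,b)$ for each $\rho>0$. On a polygon of exponents, it is therefore bounded by its largest value at a vertex.

Suppose $0<b\le2a\le2$. Since $m_*>1$ and $\ell>2m_*$, the point $(a,b)$ is interior to the triangle with vertices $(0,0)$, $(1,0)$, $(m_*,\ell)$. Also $p\le\mathcal E$. So there are $q>1$ and $\delta>0$ with

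$$
\big[(p^a+f_\pm^a)\,e^{\pm b\theta+\delta|\theta|}\big]^q\le C\mathcal E\qquad(0<b\le2a\le2). \tag{13}
$$

Let $K$ be the convex hull of $(0,0)$, $(m_*,\pm\ell)$ and $(m_*+1/\gamma,\pm\nu_*)$. Then

$$
p^ae^{b\theta}\le1+\Lambda\quad\text{for }(a,b)\in K,\qquad \Lambda:=p^{m_*}e^{\ell|\theta|}+p^{m_*+1/\gamma}e^{\nu_*|\theta|}. \tag{14}
$$

Furthermore,

$$
\{0<a\le1,\ |b|\le2a\}\ \cup\ \{1\le a\le2/\gamma,\ |b|\le2\}\ \subset\ \operatorname{int}K . \tag{15}
$$

The first set is interior to the triangle with vertices $(0,0)$, $(m_*,\pm\ell)$. A point of the second set lies on the segment from $(1,b)\in\operatorname{int}K$ to $(m_*+1/\gamma,b)\in K$, and is not its right endpoint.

Since $(m,\nu)=(1/\gamma,0)$ at $s=0$, we may decrease $s_0$ so that, for real $|s|\le s_0$,

$$
0<1\pm\nu<2m<2,\qquad 2(m,\nu\pm1)\in\operatorname{int}K . \tag{16}
$$

## 4. Proof of Theorem A

Equations (5) and $\varepsilon L_+\theta=-g_-$ form a diagonal hyperbolic system for $(p,f_+,f_-,\theta)$. Its coefficients are smooth on $\mathbb R^4$, and its speeds are $\tanh\theta,1,-1,1$. Fix $R>0$. By the classical local theory [15, Ch. 2] and finite propagation speed, there is a unique maximal smooth solution on a trapezoid

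$$\Delta=\{0\le t<t_*,\ |x|\le R-t\},\qquad t_*\le R .$$

If $t_*<R$, its $C^1$ norm on $\Delta$ is infinite. By Lemma 1 it solves (1). Since $R$ is arbitrary, it suffices to bound the $C^1$ norm. In this section, constants depend on $\varepsilon$, $R$ and the data.

**Step 1: positivity.** Suppose one of $p,f_\pm$ first vanishes at time $t_1<t_*$. Up to that time the solution is bounded. By (5), each of these three functions $\rho$ satisfies $\dot\rho\ge-C\rho$ along its own characteristic. This is a contradiction, so $p,f_\pm>0$ on $\Delta$.

**Step 2: flux through light rays.** Let $X=a_+\partial_++a_-\partial_-$, with $a_\pm\ge0$ and $\operatorname{div}X\le0$. For $(t,x)\in\Delta$, let $\Gamma_\pm$ be the integral curve of $\partial_\pm$ from the initial line to $(t,x)$. The divergence theorem on the backward light cone gives

$$
2\int_{\Gamma_+}a_-\,dt+2\int_{\Gamma_-}a_+\,dt\le\int_{x-t}^{x+t}X^0(0,x')\,dx' .
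$$

Applying this to $E_\pm$ and $\mathcal H_\mp$, we obtain

$$
\int_{\Gamma_\pm}p\,dt\le C,\qquad \int_{\Gamma_\pm}e^{\mp\ell\theta}f_\mp^{m_*}\,dt\le C .
$$

By (4), $\varepsilon\partial_\pm e^{\pm\theta}=p-f_\mp\le p$. Hence $|\theta|\le C$ on $\Delta$, and consequently $\int_{\Gamma_\pm}f_\mp^{m_*}\,dt\le C$.

**Step 3: pointwise bounds.** Let $M(t)$ be the maximum of $p,f_+,f_-$ on $\Delta$ up to time $t$. By (5), $\partial_\pm f_\pm\le CM(t)f_\mp$. For $t_1<t_2<t_*$, Hölder's inequality on $\Gamma_\pm$ gives, up to time $t_2$,

$$
f_\pm\le M(t_1)+C(t_2-t_1)^{1-1/m_*}M(t_2).
$$

If $t_2-t_1$ is below a fixed positive constant, then $f_\pm\le A:=M(t_1)+\frac12M(t_2)$. Wherever $p>A$,

$$\varepsilon Up\le\kappa A^2+(1-\kappa)pA-p^2<0 .$$

Thus $p\le A$ as well, and so $M(t_2)\le2M(t_1)$. Finitely many such steps bound $M$ on $[0,t_*)$.

**Step 4: derivatives.** By (4), $d\theta$ is now bounded. Solve (5) for the time derivatives and differentiate in $x$. The speeds depend only on $\theta$, so $(\partial_xp,\partial_xf_\pm)$ satisfies a linear diagonal system with bounded coefficients and bounded source. Gronwall's inequality bounds these derivatives, and (5) then bounds the time derivatives.

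This proves global existence and uniqueness. The entropy inequality is Lemma 3 with $s=0$. Equality forces $yz=G=0$, hence $y=z=0$, that is, $d\theta=0$. ∎

**Remark.** The constant data $(\mu,\theta,\theta_t)=(\mu_0,0,\theta_1)$ are admissible exactly when $\varepsilon|\theta_1|<\kappa\mu_0$. If $\varepsilon\theta_1>\mu_0>0$, there is no global smooth solution with $\mu\ge0$. Such a solution would be independent of $x$ and would satisfy

$$\varepsilon\partial_te^{-\theta}\le T_-^0+\varepsilon\partial_te^{-\theta}=\mu_0-\varepsilon\theta_1<0,$$

so $e^{-\theta}$ would reach zero in finite time.

## 5. Estimates uniform in the viscosity

Assume (2). Constants are now independent of $\varepsilon$, and we omit the superscript $\varepsilon$ when possible.

By (13) with $(a,b)=(1,2)$, the function $\mathcal E$ is comparable to the time component of $\partial_t+\sum_\pm(\mathcal H_\pm+F_\pm)$. This current is future-directed and causal, and has nonpositive divergence. Hence

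$$
\int_{-R}^R\mathcal E(t,x)\,dx\le C\int_{-R-t}^{R+t}\mathcal E(0,x)\,dx . \tag{17}
$$

By (13) and (16), the currents $\mathcal H_\pm$, $\mathcal J_s$ and $J_s$, for $|s|\le s_0$, are pointwise bounded by $C\mathcal E$. Multiply the signed divergences of Lemmas 2 and 3 by a cutoff in $x$ and integrate over a time interval. By (17),

$$
\operatorname{div}\mathcal H_\pm,\quad \operatorname{div}\mathcal J_s,\quad \operatorname{div}J_0\quad\text{are bounded in }L^1_{\rm loc}. \tag{18}
$$

Put $h_\pm=\max\{p-f_\pm,0\}$. On $[0,1]$ we have $CH(u)\ge(1-u)^2\ge(1-u)^{m_*+1}$. So Lemma 2 and (18) give, for every compact $Q$,

$$
\iint_Q e^{\pm\nu_*\theta}h_\pm^{m_*+1}\le C_Q\,\varepsilon . \tag{19}
$$

The dissipation degenerates at vacuum. The next lemma uses the constraint (4) to show that no free radiation survives there.

**Lemma 4 (relaxation).** *If $0<b\le2a\le2$, then $e^{\pm b\theta}(f_\pm^a-p^a)\to0$ in $L^r_{\rm loc}$ for some $r>1$. The same therefore holds for $E_\pm-T_\pm$, and for $\mathcal J_s-J_s$ when $|s|\le s_0$.*

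*Proof.* Take the sign $+$. Let $0\le\chi\in C_c^\infty(\mathbb R)$ equal $1$ on $[-A,A]$. Let $\Theta$ be a primitive of $e^{-\theta}\chi(\theta)$; it is bounded. By (4),

$$
\chi(\theta)\,|f_+-p|=\varepsilon\,\partial_-\Theta(\theta)+2\chi(\theta)h_+ .
$$

Integrate against a nonnegative test function. The first term on the right contributes $O(\varepsilon)$, and the second tends to zero by (19). So the left side tends to zero in $L^1_{\rm loc}$.

Since $|f_+^a-p^a|\le|f_+-p|^a$, the quantity in the lemma, restricted to $\{|\theta|\le A\}$, tends to zero in $L^1_{\rm loc}$. On $\{|\theta|>A\}$ its local $L^1$ norm is $O(e^{-\delta A})$, by (13) and (17). Letting $A\to\infty$ gives convergence in $L^1_{\rm loc}$. Interpolation with the $L^q$ bound from (13) finishes the proof. ∎

**Lemma 5 (higher integrability).** *The function $\Lambda$ of (14) is bounded in $L^1_{\rm loc}$.*

*Proof.* We use Bony's interaction functional [1]. For smooth vector fields $X,Y$ with compact support in $x$,

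$$
\frac d{dt}\iint_{x<x'}X^0(x)Y^0(x')=\int X\wedge Y\,dx+\iint_{x<x'}\big[\operatorname{div}X(x)\,Y^0(x')+X^0(x)\operatorname{div}Y(x')\big].
$$

Take $X=\chi(x)J_0$ and $Y=\chi(x)\mathcal H_\pm$, with $\chi$ a cutoff, and integrate in time. All terms except the one containing $X\wedge Y$ are bounded, by (17) and (18). Since

$$J_0\wedge\mathcal H_\pm=\pm\, p^{1/\gamma}f_\pm^{m_*}e^{\pm\nu_*\theta}$$

has a fixed sign, it is bounded in $L^1_{\rm loc}$. This controls $p^{m_*+1/\gamma}e^{\pm\nu_*\theta}$ where $f_\pm\ge p/2$. Elsewhere $p\le2h_\pm$, so $p^{m_*+1/\gamma}\le p^{m_*}+(2h_\pm)^{m_*+1}$, and (17) and (19) apply. The remaining term of $\Lambda$ is at most $\mathcal E$. ∎

**Lemma 6 (compactness of entropy production).** *For real $|s|\le s_0$, the sequence $J_s$ is bounded in $L^q_{\rm loc}$ for some $q>2$, and $\operatorname{div}J_s$ is precompact in $H^{-1}_{\rm loc}(\{t>0\})$.*

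*Proof.* The first claim follows from (14), (16) and Lemma 5. For the second, write

$$\operatorname{div}J_s=\operatorname{div}\mathcal J_s+\operatorname{div}(J_s-\mathcal J_s).$$

The first term is bounded in $L^1_{\rm loc}$, hence precompact in $W^{-1,r}_{\rm loc}$ for $1<r<2$. The second tends to zero in $W^{-1,r}_{\rm loc}$ for some $r>1$, by Lemma 4. The sum is bounded in $W^{-1,q}_{\rm loc}$ with $q>2$. Interpolation, as in Murat's lemma [16], gives precompactness in $H^{-1}_{\rm loc}$. ∎

## 6. Rigidity

**Proposition 7.** *Let $\sigma$ be a finite nonnegative measure on $\{(p,\theta):p>0\}$, and write $\langle\cdot\rangle$ for integration against $\sigma$. Suppose that $\langle\Lambda\rangle<\infty$ and that*

$$
\langle J_s\wedge J_{s'}\rangle=\langle J_s\rangle\wedge\langle J_{s'}\rangle \tag{20}
$$

*for all rational $s,s'\in[-s_0,s_0]$. Then $\sigma$ is either zero or a unit Dirac mass.*

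*Proof.* **Step 1: analytic continuation.** Consider the open set of $s\in\mathbb C\setminus\{\pm k\}$ for which the three points

$$(\operatorname{Re}m,\ \operatorname{Re}\nu\pm1),\qquad 2(\operatorname{Re}m,\ \operatorname{Re}\nu)$$

lie in $\operatorname{int}K$. Let $\Omega$ be its component containing $0$. We have

$$J_s\wedge J_{s'}=(s'-s)\,p^{m(s)+m(s')}e^{(\nu(s)+\nu(s'))\theta}.$$

By (14) and the convexity of $K$, all integrands in (20) are bounded by $C(1+\Lambda)$, locally uniformly in $(s,s')\in\Omega^2$. Both sides of (20) are therefore holomorphic there. By the identity theorem in each variable, (20) holds on $\Omega^2$.

On the segment $s\in i[-k,k]$, the exponent $\nu$ is imaginary and $\frac12\le m\le1/\gamma$. On the circle $s=ke^{i\phi}$, with $\sin\phi\ne0$, the definitions give

$$
\nu=\frac{ik\omega}{\sin\phi},\qquad m=\frac12+\frac{i\kappa\omega}\gamma\cot\phi .
$$

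The union of the segment and the two open half-circles is connected and contains $0$. By (15), it lies in $\Omega$.

**Step 2: a reverse Cauchy–Schwarz inequality.** Put $r=\frac k\gamma\log p$, so that $\theta\pm r$ are the Riemann invariants. For $0<\phi<\pi$,

$$
J_{ke^{i\phi}}=p^{1/2}e^{i\psi_\phi}\,(U+ke^{i\phi}N),\qquad \psi_\phi=\frac{k\omega}{\sin\phi}\,(\theta+r\cos\phi).
$$

Let $V_\phi=\langle J_{ke^{i\phi}}\rangle\in\mathbb C^2$. Since $J_{\bar s}=\overline{J_s}$, relation (20) gives

$$
V_\phi\wedge\overline{V_{\phi'}}=k\,(e^{-i\phi'}-e^{i\phi})\,\big\langle p\,e^{i(\psi_\phi-\psi_{\phi'})}\big\rangle .
$$

In particular, $iV_\phi\wedge\overline{V_\phi}=2k\sin\phi\,\langle p\rangle$. For all $V,V'\in\mathbb C^2$, direct expansion gives

$$
|V\wedge\overline{V'}|^2=|V\wedge V'|^2+(iV\wedge\overline V)(iV'\wedge\overline{V'}) .
$$

Apply this to $V_\phi,V_{\phi'}$ and drop the first term on the right. We obtain

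$$
\big|\big\langle p\,e^{i(\psi_\phi-\psi_{\phi'})}\big\rangle\big|\ \ge\ \frac{\sqrt{\sin\phi\,\sin\phi'}}{\sin\frac{\phi+\phi'}2}\,\langle p\rangle . \tag{21}
$$

**Step 3: high frequencies.** Fix $\xi\in\mathbb R$. Let $\phi,\phi'\to0$ subject to

$$\frac{k\omega}{\sin\phi}-\frac{k\omega}{\sin\phi'}=\xi .$$

Then $\phi/\phi'\to1$, so the fraction in (21) tends to $1$. Since $\cot\phi-1/\sin\phi\to0$, we also have $\psi_\phi-\psi_{\phi'}\to\xi(\theta+r)$ pointwise. Letting instead $\phi,\phi'\to\pi$ gives the same conclusions with $\theta-r$. By dominated convergence,

$$
\big|\big\langle p\,e^{i\xi(\theta\pm r)}\big\rangle\big|\ge\langle p\rangle\qquad\text{for all }\xi\in\mathbb R .
$$

Suppose $\sigma\ne0$. Under the probability measure $p\,\sigma/\langle p\rangle$, the characteristic functions of $\theta+r$ and $\theta-r$ then have modulus identically $1$. Both variables are therefore almost surely constant. Thus $\sigma$ is a point mass of some weight $a>0$. For real $s\neq s'$ we have $J_s\wedge J_{s'}\neq0$, so (20) gives $a=a^2$. Hence $a=1$. ∎

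## 7. Proofs of Theorem B and Corollary C

**Theorem B(i).** We use the state variable

$$w=(w_+,w_-)=(pe^{2\theta},\,pe^{-2\theta})\in[0,\infty)^2 .$$

By (17), $w^\varepsilon$ is bounded in $L^{m_*}_{\rm loc}$. Along a subsequence, it generates a family of probability measures $\sigma_{t,x}$ on the closed quadrant, its Young measure. We have

$$p^ae^{b\theta}=w_+^{a/2+b/4}\,w_-^{a/2-b/4}.$$

So $T^{\alpha\beta}$ is continuous on the closed quadrant, with linear growth. By (16), each $J_s$ with $|s|\le s_0$ is continuous there, has sublinear growth, and vanishes on the boundary.

Extend $\Lambda$ by $0$ at the origin and by $+\infty$ on the rest of the boundary. This extension is lower semicontinuous, because $\ell>2m_*$. By Lemma 5, $\int\Lambda\,d\sigma_{t,x}<\infty$ for almost every $(t,x)$. In particular, $\sigma_{t,x}$ is carried by the open quadrant together with the origin.

We now use the div–curl lemma [16, 19]. It states that if $X_n\rightharpoonup X$ and $Y_n\rightharpoonup Y$ in $L^2_{\rm loc}$, with divergences precompact in $H^{-1}_{\rm loc}$, then $X_n\wedge Y_n\to X\wedge Y$ in distributions. By Lemma 6 it applies to $J_s$ and $J_{s'}$. The $L^q$ bound with $q>2$ ensures that the Young measure represents the weak limits of these currents and of their wedge product. Hence, for almost every $(t,x)$, the restriction of $\sigma_{t,x}$ to the open quadrant satisfies (20) for all rational $s,s'\in[-s_0,s_0]$.

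By Proposition 7, $\sigma_{t,x}$ is a Dirac mass, located either in the open quadrant or at the origin. Call its location $w(t,x)$. It defines $(\mu,\theta)$, with $\mu=\theta=0$ where $w=0$. Then $w^\varepsilon\to w$ locally in measure, hence in $L^q_{\rm loc}$ for $q<m_*$, and almost everywhere along a further subsequence. The same convergence holds for $T^{\alpha\beta}$ and $J_s$. Fatou's lemma and (17) give the bound on $\mu^{m_*}e^{\ell|\theta|}$.

By Lemma 4,

$$E_\pm^\varepsilon\to T_\pm(\mu,\theta),\qquad \mathcal J_s^\varepsilon\to J_s(\mu,\theta)\qquad\text{in }L^1_{\rm loc}.$$

Passing to the limit in $\operatorname{div}E_\pm^\varepsilon=0$ and $\operatorname{div}\mathcal J_s^\varepsilon\ge0$ proves (i).

**Theorem B(ii).** At $t=0$, the time components of $E^\varepsilon_\pm$ and $\mathcal J^\varepsilon_s$ are linear combinations of $p$ and of monomials $p^ae^{\pm b\theta}$, $f_\pm^ae^{\pm b\theta}$ with $0<b\le2a\le2$. By (2) and (13), these are locally equi-integrable.

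On $\{\mu_0>0\}$ they converge almost everywhere to their equilibrium values, by (3). On $\{\mu_0=0\}$ we have $p^\varepsilon\to0$, and the monomials tend to zero in $L^1_{\rm loc}$. Indeed, the part where $|\theta^\varepsilon|\le A$ tends to zero by (3), and the rest is $O(e^{-\delta A})$ by (13).

The time components therefore converge in $L^1_{\rm loc}(\mathbb R)$ to $T^0_\pm(\mu_0,\theta_0)$ and $J^0_s(\mu_0,\theta_0)$. Integrating by parts against $\varphi$ and passing to the limit gives (ii).

**Theorem B(iii).** Let $a_\pm=\mu_0^{m_*}e^{\pm\ell\theta_0}\in L^1_{\rm loc}$, and let $\rho_n$ be a standard mollifier. Define $(\mu_n,\theta_n)$ by

$$
\mu_n^{m_*}e^{\pm\ell\theta_n}=(a_\pm\mathbf 1_{[-n,n]})*\rho_n+\frac1n .
$$

These functions are smooth and constant outside a compact set, and $\mu_n>0$. The right sides converge to $a_\pm$ almost everywhere and in $L^1_{\rm loc}$.

Take $\theta_t=0$ initially. For fixed $n$ and all sufficiently small $\varepsilon$, we have $|f_\pm-p|\le p/(2n)$ on $\mathbb R$. Choosing $n=n(\varepsilon)\to\infty$ slowly enough gives admissible data satisfying (2) and (3). ∎

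**Corollary C.** By uniqueness, the solution is periodic. The spatial means $\bar E_\pm>0$ of $E^0_\pm$ are conserved. The map

$$(p,\theta)\mapsto(T^0_+,T^0_-),\qquad T^0_\pm=p\big((1+\omega)e^{\pm2\theta}+\omega\big),$$

is a bijection from $(0,\infty)\times\mathbb R$ onto $(0,\infty)^2$, since $T^0_+/T^0_-$ increases from $0$ to $\infty$ with $\theta$. Let $\bar T$ be the stress tensor of the state with $T_\pm^0=\bar E_\pm$.

The rescaled functions $(\mu,\theta)(\lambda t,\lambda x)$ solve (1) with viscosity $\varepsilon/\lambda$, and their kinetic variables are $f_\pm(\lambda t,\lambda x)$. Hence (2) holds as $\lambda\to\infty$. Following Chen and Frid [3], we apply compactness to this family.

The rescaled densities $E^0_\pm$ are positive, have period $1/\lambda$, and have mean $\bar E_\pm$. They therefore converge to $\bar E_\pm$ in distributions. By the proof of Theorem B(i), every subsequential strong limit satisfies $T^0_\pm=\bar E_\pm$, and so is the constant state. Thus $T(\lambda t,\lambda x)\to\bar T$ in $L^1([0,1]^2)$. Changing variables and using periodicity gives the claim. ∎
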